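\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cav}{\operatorname{cav}}
\newcommand{\supp}{\operatorname{supp}}

\title{Bayesian Conversations Beyond Binary Actions and Binary Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian conversation, two privately informed agents take turns disclosing information before one of them acts. Paes Leme, Schneider, Shang and Zheng compute the optimal ex-post individually rational $T$-round conversation in polynomial time when both agents have two types. With two actions as well, they show that the optimum is either reached in six rounds or approached linearly. They leave larger type spaces and larger action sets open.

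We address both questions. Computing the optimal welfare is \#P-hard for every fixed pair of type-space sizes, each at least two, other than $(2,2)$. For binary types, the dichotomy holds for every finite action set $R$. Either an optimal conversation has $O(|R|)$ rounds, a bound that is tight up to a constant factor, or no finite conversation is optimal and convergence is linear. The case that occurs can be decided in polynomial time. With a third type the number of rounds is no longer bounded in terms of $|R|$, and with a fourth the welfare gap can be $\Theta(1/T)$.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG}, one concavification describes the best use of a single message. When both parties hold private information, each disclosure changes what the other party should say next. The designer must then choose a whole dialogue, and must decide how long it should be.

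Paes Leme, Schneider, Shang and Zheng \cite{BC} model this situation by \emph{Bayesian conversations}. Alice and Bob commit to a protocol of alternating messages, after which Alice picks an action from a finite set $R$. The designer maximizes social welfare, subject to no type of Bob regretting any transcript. The main algorithmic result of \cite{BC} computes the optimal $T$-round welfare in time $\operatorname{poly}(T,|R|)$ when both agents have two types. For $|R|=2$, a classification of update patterns on a $4\times5$ mesh further shows that the optimum over all horizons is attained within six rounds or approached at a linear rate.

Two questions are raised there. Is there an efficient algorithm for more types? Does the dichotomy, with an efficient test, hold for more actions? We answer the first negatively, under a standard complexity assumption, and the second affirmatively.

\subsection{Our Results}

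Our first main result shows that the algorithm of \cite{BC} covers the only tractable case of two-sided private information. With three types on either side and two on the other, computing the optimal welfare is \#P-hard, and the same holds for all larger type spaces (Theorem~\ref{thm:hard}). Previously it was known only that one particular discretization fails \cite[Appendix B.5]{BC}.

For binary types we strengthen the algorithm's output. The dynamic program of \cite{BC} implicitly describes a tree that could have exponentially many leaves. We show that one-bit messages and $2T$ transcripts suffice: after the opening message, each speaker only says whether to stop (Theorem~\ref{thm:structure}).

This structure gives our second main result, the dichotomy for every action set (Theorem~\ref{thm:dichotomy}). If any finite conversation is optimal, then one with $O(|R|)$ rounds is, and $\Omega(|R|)$ rounds can be necessary. Otherwise convergence is linear. The two regimes can be told apart in polynomial time. Under the semicontinuity property used in \cite{BC}, we also compute the exact rate. Our constants are not optimized, and for $|R|=2$ the bound of six remains the better one. Finally, both halves of the dichotomy fail for larger type spaces (Theorem~\ref{thm:failure}).

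\subsection{Related Work}

\paragraph{Interactive disclosure.}
The closest work is \cite{BC}. We take from it the model, the exact grid, and a linear program for the limiting values. Mao, Paes Leme and Wang \cite{MPW} use alternating concavification to study the number of rounds in equilibrium communication. Koessler et al.\ \cite{KLRT} study long disclosure between designers with opposed interests.

\paragraph{Separate convexity.}
Four-point ``windmills'' that sustain splitting forever go back to Aumann and Hart \cite{AH} and Tartar \cite{Tartar}, and the examples of Theorem~\ref{thm:failure} are built on them. Matou\v{s}ek and Plech\'a\v{c} \cite{MP} compute planar separately convex hulls on a grid. Meroni and Rai\c{t}\u{a} \cite{MR} and Basu et al.\ \cite{BKMN} prove that related hulls with additional value coordinates are semialgebraic. These results describe limiting hulls. Our concern is the number of steps and the cost of optimization.

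\paragraph{Hardness of information design.}
We reduce from computing the expected absolute value of a random signed sum. Gopalan, Nisan and Roughgarden \cite{GNR} proved this problem \#P-hard, and Dughmi and Xu \cite{DX} used it for persuasion with exponentially many states. Our instances have only six type profiles. The sum is accumulated over the rounds, as in hardness proofs for stochastic dynamic programming \cite{Halman}.

\section{Problem Description and Preliminaries}

\subsection{Conversations and incentives}

The types $\theta_A\in\Theta_A$ and $\theta_B\in\Theta_B$ are independent and range over finite sets. A \emph{belief} is a pair $(p,q)\in\Delta(\Theta_B)\times\Delta(\Theta_A)$. The prior $z^0=(p^0,q^0)$ has full support. The payoffs are $u_A(\theta_A,\theta_B,r)$ and $u_B(\theta_A,\theta_B,r)$. In algorithmic statements all data are rational.

Alice's action $r^*(\theta_A,p)$ maximizes her expected payoff. As in \cite{BC}, she breaks ties in favor of Bob's expected payoff. Remaining ties follow a fixed order on $R$.

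\begin{definition}[\cite{BC}]
A \emph{$T$-round conversation} consists of $T$ alternating messages from finite sets, the last sent by Bob. The law of a message depends only on its sender's type and the earlier messages. The conversation is \emph{ex-post IR} if every terminal belief $(p,q)$ satisfies
\begin{equation}\label{eq:IR}
\E_{\theta_A\sim q}\,u_B(\theta_A,b,r^*(\theta_A,p))\ \ge\ \E_{\theta_A\sim q^0}\,u_B(\theta_A,b,r^*(\theta_A,p^0))
\qquad\text{for all } b\in\supp p .
\end{equation}
\end{definition}

Let $W_0(p,q)$ be the expectation of $u_A+u_B$ under $r^*$ if \eqref{eq:IR} holds, and $-\infty$ otherwise. A message amounts to a \emph{split} of its sender's coordinate, that is, a finitely supported distribution with the current belief as its mean. Put
\[
W_k=\cav_p W_{k-1}\quad(k\text{ odd}),\qquad W_k=\cav_q W_{k-1}\quad(k\text{ even}).
\]
The supremum of welfare over ex-post IR $T$-round conversations is $\OPT_T=W_T(z^0)$ \cite[Lemma 3.2]{BC}. It is nondecreasing in $T$, with limit $\OPT_\infty$. A separately concave function that dominates $W_0$ dominates every $W_k$.

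Call a game \emph{regular} if $W_0$ is upper semicontinuous. The discretization proof in \cite{BC} uses this property. It is not automatic, because the action that Bob prefers on average may violate \eqref{eq:IR} for one of his types. We therefore treat irregular games too. All our lower bounds use regular games.

\subsection{Finite grids}

The next lemma is a form of the exact discretization of \cite{BC}. An average that gives positive weight to $-\infty$ equals $-\infty$. The proofs for this section are in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:grid}
Suppose one agent has two types, with belief coordinate $y\in[0,1]$, and let $Y\supseteq\{0,1\}$ be finite. Suppose that, for each value of the other coordinate, $W_0$ at every $y\notin Y$ is at most the linear interpolation of its values at the two neighboring points of $Y$. Then the recursion is unchanged if this agent may split only into points of $Y$.
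\end{lemma}

When both agents are binary, write beliefs as $(x,y)\in[0,1]^2$, where Bob moves $x$, and write $z^0=(x^0,y^0)$. Each type of Alice selects each action on an interval of values of $x$. Let $X$ consist of $0$, $1$ and the at most $2|R|-2$ switching points. The function $W_0(x,\cdot)$ is affine on a closed, possibly empty interval $I(x)$ and is $-\infty$ elsewhere. Between consecutive points of $X$, the interval $I(x)$ is constant and $W_0$ is affine in $x$ where finite. Let $Y$ consist of $0,1,y^0$ and the $O(|R|)$ endpoints of these intervals.

In a regular game, Lemma~\ref{lem:grid} applies to both $X$ and $Y$. The recursion then runs on the grid $G=(X\cup\{x^0\})\times Y$.

In any binary game, take $\epsilon>0$ below half the least gap in $X\cup\{x^0\}$. The \emph{truncation} $W_0^\epsilon$ equals $-\infty$ where $0<\operatorname{dist}(x,X)<\epsilon$ and equals $W_0$ elsewhere. Lemma~\ref{lem:grid} applies to it once we add to $G$ the columns at distance $\epsilon$ from $X$. A conversation has finitely many terminal beliefs, so
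\begin{equation}\label{eq:trunc}
\OPT_T=\sup_{\epsilon}W_T^\epsilon(z^0).
\end{equation}
A \emph{grid instance} is a regular binary game or a truncation, restricted to its grid.

\subsection{Games with prescribed terminal welfare}

The following two lemmas let us specify lower-bound instances geometrically.

\begin{lemma}\label{lem:program}
Let $p_0=p^0,p_1,\dots,p_n$ be distinct beliefs about Bob. For $b\in\supp p_i$, let $\ell_{i,b}$ be an affine function on $\Delta(\Theta_A)$, with $\ell_{0,b}(q^0)=0$. One can construct in polynomial time a regular game with $(n+1)(|\Theta_B|+1)$ actions in which
\[
W_0(p_i,q)=\|p_i\|_2^2+\sum_b\ell_{i,b}(q)\qquad\text{if }\ell_{i,b}(q)\ge0\text{ for all }b,
\]
and $W_0=-\infty$ at all other beliefs.
\end{lemma}

A \emph{chord} of a triangle joins relative interior points of two different edges. We regard a one-dimensional simplex as its own edge.

\begin{lemma}\label{lem:targets}
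Suppose each agent has two or three types. Let $p^0,p_1,\dots,p_n$ be distinct non-vertex points of $\Delta(\Theta_B)$. Let each $Q_i\subset\Delta(\Theta_A)$ be a chord, or a point or closed segment in the relative interior of an edge. Give the \emph{target} $\{p_i\}\times Q_i$ a value $w_i\ge3$. Then the game of Lemma~\ref{lem:program} can be chosen so that:
\begin{enumerate}[label=(\alph*),nosep]
\item $W_0=w_i$ on the $i$th target;
\item a separately concave $\Phi\ge2$ that is at least $w_i$ on the $i$th target, for every $i$, dominates $W_0$;
\item if all $w_i$ equal $3$, then $W_0\le3$, with equality only on targets.
\end{enumerate}
\end{lemma}

\section{Structure and Complexity of Optimal Conversations}

Call a conversation \emph{stop-or-continue} if each message takes at most two values and, from the second round on, one value ends all further disclosure. With $T\ge1$ rounds, it has at most $2T$ transcripts.

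\begin{theorem}\label{thm:structure}
If both agents have two types, then $\OPT_T$ is the supremum of welfare over ex-post IR stop-or-continue conversations with $T$ rounds. In a regular game one of them attains $\OPT_T$, and it can be found in time polynomial in $T$ and the input size.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $|\Theta_A|\ge2$ and $|\Theta_B|\ge2$, not both equal to $2$. Computing $\OPT_T$, with $T$ given in unary, is \#P-hard, even for regular games. So is computing $\OPT_\infty$.
\end{theorem}

\subsection{Binary types: stop or continue}

Fix a grid instance. \emph{Direction $k$} is horizontal for odd $k$ and vertical for even $k$. A grid point $z$ is a \emph{peak} of $F$ in a given direction if $F(z)>-\infty$ and $F(z)$ strictly exceeds the interpolation of $F$ at its two grid neighbors in that direction. A missing neighbor counts as $-\infty$. A \emph{$k$-peak} is a peak of $W_k$ in direction $k+1$. A \emph{corner} is a peak of $W_0$ in both directions.

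A split of $z$ in direction $k$ is \emph{optimal at step $k$} if the average of $W_{k-1}$ over it equals $W_k(z)$. The key observation is that such a split can be copied to the neighboring grid lines.

\begin{lemma}\label{lem:slide}
Let $z$ be a $k$-peak, $k\ge1$, and let $z=\lambda u+(1-\lambda)v$, with $0<\lambda<1$, be an optimal split at step $k$. Then $u$ or $v$ is a peak of $W_{k-1}$ in direction $k+1$.
\end{lemma}

\begin{proof}
Suppose neither is. Then $u,v,z$ have neighbors $u^\pm,v^\pm,z^\pm$ in direction $k+1$, with common interpolation weights $\alpha_\pm$. Hence
\[
W_k(z)\le\sum_{\pm}\alpha_\pm\bigl[\lambda W_{k-1}(u^\pm)+(1-\lambda)W_{k-1}(v^\pm)\bigr]\le\sum_\pm\alpha_\pm W_k(z^\pm),
\]
so $z$ is not a $k$-peak.
\end{proof}

\begin{lemma}\label{lem:step}
Let $k\ge1$ and $W_k(z)>-\infty$. One of the following holds:
\begin{enumerate}[label=(\alph*),nosep]
\item $z$ is a $(k-1)$-peak and $W_k(z)=W_{k-1}(z)$;
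\item $z$ has an optimal split at step $k$ into two distinct $(k-1)$-peaks.
\end{enumerate}
Suppose also that $z$ is a $k$-peak. Then in case (a), $z$ is a corner with $W_k(z)=W_0(z)$. In case (b), one endpoint $d$ is a corner with $W_{k-1}(d)=W_0(d)$.
\end{lemma}

\begin{proof}
The peaks of $W_k$ in direction $k$ are the vertices of a one-dimensional concave envelope, so $W_k=W_{k-1}$ there. Since $W_{k-1}\le W_k$, they are $(k-1)$-peaks. The point $z$ is such a vertex or lies between two consecutive ones. This gives (a) or (b).

For the same reason, a peak of $W_j$ in both directions, $j\ge1$, is a peak of $W_{j-1}$ in both directions, with the same value. By induction it is a corner at which $W_j=W_0$. Now let $z$ be a $k$-peak. In case (a), $z$ is a peak of $W_{k-1}$ in both directions. In case (b), one endpoint is, by Lemma~\ref{lem:slide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
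In a grid instance, apply Lemma~\ref{lem:step} at $z^0$ with $k=T$. This yields at most two $(T-1)$-peaks. At a $k$-peak with $k\ge1$, the lemma tells us either to stop, or to split into a corner, where we stop, and a $(k-1)$-peak. The resulting conversation attains $W_T(z^0)$.

The values $W_k$ are computed by the dynamic program of \cite{BC}. Their bit length is polynomial, because all interpolation weights have a common denominator of polynomial length. Irregular games follow from \eqref{eq:trunc}.
\end{proof}

\subsection{Beyond binary types: proof of Theorem~\ref{thm:hard}}\label{sec:hard}

It suffices to treat one \emph{ternary} and one \emph{binary} agent, in either order. Indeed, replacing a type by payoff-identical copies preserves $\OPT_T$. Splits in the larger game project to the smaller one, and splits in the smaller game lift by keeping the proportions of the copies fixed.

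Let $a_1,\dots,a_n$ be positive rationals, and let $\zeta_k=\sum_{i\le k}\pm a_i$ with independent uniform signs. Computing $\E|\zeta_n|$ is \#P-hard \cite{GNR}. (For integer $a_i$, appending a summand $\pm1$ raises the expectation by $\Pr[\zeta_n=0]$, which counts solutions of \textsc{Partition}.) Scale so that $\sum_i a_i=1$.

We build a game in $n$ stages, where stage $k$ averages two copies of a convex function shifted by $\pm a_k$. We first exhibit a separately concave upper bound, and then a conversation that meets it.

\paragraph{Notation.}
Let $\Xi_k$ be the set of sums $\sum_{i>k}\pm a_i$, so $\Xi_n=\{0\}$. For $\xi\in\Xi_k$ put
\[
h_k(\xi)=\E|\xi+\zeta_k|-2\xi\in[-3,3],\qquad \mu_k(\xi)=2-\E\operatorname{sgn}(\xi+\zeta_k)\in[1,3].
\]
Then $h_k(\xi)$ is the average of $h_{k-1}(\xi\pm a_k)$, and likewise for $\mu_k$. Each $\mu_k$ is nonincreasing.

Let $S=9n+20$, $\kappa_k=(100S^2)^k$ and $\gamma_k=24^{-k}$. After affine rescaling, beliefs about the ternary agent form the triangle $\{(s,t):s,t\ge0,\ s+t\le S\}$. Beliefs about the binary agent are \emph{rows} $y\in[-1,S]$. The prior is
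\[
(s,t;y)=(5n,\ 6^{-n}/2;\ 9n+6).
\]
In stage $k\ge1$ we use the local coordinates $\sigma=s-5(k-1)$ and $\eta=y-9(k-1)$, and the functions
\[
c^-=-\eta(2\sigma+1),\qquad c^+=c^--(\eta-9)\sigma,\qquad c^0=c^--(\eta-6)\sigma/4 .
\]
Define affine functions by $L_0=0$ and
\begin{align*}
L_k(s)&=L_{k-1}(s)+\kappa_k\,c^0|_{\eta=9}-\gamma_ka_k\sigma/2 &&(1\le k\le n),\\
\Lambda_{k,\xi}(s,t)&=L_k(s)+\gamma_k\bigl[\xi(5k+1-s)+6^kh_k(\xi)\,t\bigr] &&(0\le k\le n,\ \xi\in\Xi_k).
\end{align*}

\paragraph{Pieces.}
A \emph{piece} is a function that is affine in $(s,t)$ and in $y$ separately, and is defined on a closed interval of rows. The pieces of stage $0$ are the $\Lambda_{0,\xi}$, on all rows. For $1\le k\le n$ and $\xi\in\Xi_{k-1}$, stage $k$ has the pieces
\[
P^\pm_{k,\xi}=L_{k-1}(s)+\kappa_kc^\pm+\gamma_{k-1}\Bigl[\Bigl(1-\frac{\eta}{12}\Bigr)\bigl(\xi+6^{k-1}h_{k-1}(\xi)\,t\bigr)-\xi\sigma\,g^\pm(\eta)\Bigr].
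\]
Here $P^-$ is defined for $\eta\ge0$ and $P^+$ for $\eta\ge9$. The functions $g^\pm$ are affine, with
\[
g^-(0)=1,\qquad g^-(6)=g^+(10)=\tfrac1{24},\qquad g^+(9)=g^-(9)=-\tfrac7{16}.
\]
For $\xi\in\Xi_k$, stage $k$ also has, on $6\le\eta\le10$, the piece
\[
P^0_{k,\xi}=\frac{10-\eta}{4}\,P^-_{k,\xi-a_k}\Big|_{\eta=6}+\frac{\eta-6}{4}\,P^+_{k,\xi+a_k}\Big|_{\eta=10}.
\]
A last stage $n+1$ has only the piece $P^-_{n+1,0}$, given by the same formula.

The square brackets in $P^-_{k,\xi}$ at $\eta=6$ and in $P^+_{k,\xi}$ at $\eta=10$ equal, respectively,
\begin{equation}\label{eq:brackets}
\tfrac12\bigl[\xi(1-\sigma/12)+6^{k-1}h_{k-1}(\xi)t\bigr]
\qquad\text{and}\qquad
\tfrac16\bigl[\xi(1-\sigma/4)+6^{k-1}h_{k-1}(\xi)t\bigr].
\end{equation}
Substitute $\xi-a_k$ in the first and $\xi+a_k$ in the second, and average with weights $\frac14,\frac34$. The result is $\frac1{24}[\xi(6-\sigma)+6^kh_k(\xi)t-a_k\sigma/2]$. This proves the last of the following identities, and the other two are immediate:
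\begin{equation}\label{eq:glue}
P^-_{k,\xi}\big|_{\eta=0}=\Lambda_{k-1,\xi},\qquad
P^+_{k,\xi}\big|_{\eta=9}=P^-_{k,\xi}\big|_{\eta=9},\qquad
P^0_{k,\xi}\big|_{\eta=9}=\Lambda_{k,\xi}.
\end{equation}

On the domains of the pieces, $|c^\pm|,|c^0|\le4S^2$, and the last term of $P^\pm$ is at most $S(1+3S)+S^2\le5S^2$ in absolute value. Since $10S^2\kappa_{k-1}=\kappa_k/10$, induction on $k$ gives, for $*\in\{-,0,+\}$,
\begin{equation}\label{eq:scale}
|P^*_{k,\xi}-\kappa_kc^*|\le\kappa_k/10,\qquad |L_k|,\ |P^*_{k,\xi}|\le5S^2\kappa_k\le\kappa_{k+1}/10 .
\end{equation}
The second bound also holds for the pieces of stage $0$.

\paragraph{The game.}
We use the following targets, where $1\le k\le n$. We also include $C_{n+1}$.
\[
\begin{array}{c|l|c|l}
\text{target}&\text{set in the triangle}&\text{row}&\text{value}\\\hline
C_0&s=0,\ 1/3\le t\le1&y=0&0\\
A_k^-&\sigma=12,\ t=0&\eta=6&L_{k-1}(s)-150\kappa_k\\
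A_k^0&\sigma=6,\ t=0&\eta=9&L_k(s)\\
A_k^+&\sigma=4,\ t=0&\eta=10&L_{k-1}(s)-94\kappa_k\\
C_k&\sigma=0&\eta=12&L_{k-1}(s)-12\kappa_k
\end{array}
\]
The set $C_1$ would be a whole edge, so we shorten it to $1/4\le t\le2$. The rows of the targets and of the prior are distinct and interior. The endpoints of the sets are distinct non-vertex points on the boundary of the triangle.

Add $M=5S^2\kappa_{n+1}+3$ to all values and apply Lemma~\ref{lem:targets}. If Bob is binary, it applies directly. If Bob is ternary, first replace each segment by its two endpoints. One further message from Bob then obtains the target's value anywhere on the segment. The table involves neither $\xi$ nor $h_k$, so the game is built in polynomial time. We suppress the shift $M$ in the next two proofs.

\begin{lemma}\label{lem:upper}
$\OPT_\infty\le M+P^-_{n+1,0}(z^0)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the minimum of the pieces defined on the given row. By \eqref{eq:scale}, $\Phi+M\ge3$. By Lemma~\ref{lem:targets}(b), it suffices to show that $\Phi$ is separately concave and dominates the target values.

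Concavity in $(s,t)$ is clear. Suppose the interval of a piece ends at an interior row. By \eqref{eq:glue} and the definition of $P^0$, the piece agrees there with another piece whose interval contains that row in its interior. So for fixed $(s,t)$, the lower semicontinuous function $\Phi(s,t;\cdot)$ is locally touched from above by an affine function at every interior row. Such a function is concave. Otherwise, after subtracting a secant, it would have a negative interior minimum, and it would be constant near the leftmost minimizer, which is absurd.

Next we check that each piece of stage $k$ dominates each target on its rows. A target of a stage $j>k$ has value at most $-11\kappa_j$, so \eqref{eq:scale} handles it. On $C_0$, both $\Lambda_{0,\xi}$ and $P^-_{1,\xi}$ equal $\xi+(|\xi|-2\xi)t$, which is nonnegative for $1/3\le t\le1$. The remaining comparisons are as follows, where the first three lines apply for $k\ge2$.
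\[
\begin{array}{c|c|c|ccc}
\text{target}&(\sigma,\eta)&\text{value}&P^-&P^+&P^0\\\hline
A^0_{k-1}&(1,0)&0&=&&\\
A^+_{k-1}&(-1,1)&0&1&&\\
C_{k-1}&(-5,3)&0&27&&\\
A^-_k&(12,6)&-150&=&&=\\
A^0_k&(6,9)&-121.5&-117&-117&=\\
A^+_k&(4,10)&-94&-90&=&=\\
C_k&(0,12)&-12&=&=&
\end{array}
\]
A blank means that the piece is undefined on that row. The sign $=$ means exact equality with the target value for every $\xi$, by \eqref{eq:brackets}, \eqref{eq:glue} or direct substitution. Numbers are in units of $\kappa_k$ and are accurate to $1/10$, by \eqref{eq:scale}. Every numerical comparison has margin at least $1$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\OPT_{4n+2}\ge M+P^-_{n+1,0}(z^0)$.
\end{lemma}

\begin{proof}
For $\xi\in\Xi_k$ let $z_{k,\xi}=(5k,\ 6^{-k}/\mu_k(\xi);\ 9k)$. We claim that $4k$ alternating splits, beginning with the ternary agent, lead from $z_{k,\xi}$ to targets of expected value $\Lambda_{k,\xi}(z_{k,\xi})$. For $k=0$ the belief lies on $C_0$, and $\Lambda_{0,\xi}$ vanishes there because $h_0(\xi)=-\xi\mu_0(\xi)$.

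For $k\ge1$ put $m_\pm=\mu_{k-1}(\xi\pm a_k)$. Since $0<m_+\le m_-$, there are $\sigma^*\in[0,4)$ and $t^*\in(0,1]$ with
\[
6^{k-1}t^*=\frac{1-\sigma^*/4}{m_+}=\frac{1-\sigma^*/12}{m_-}=\frac{1-\sigma^*/6}{\mu_k(\xi)} .
\]
The last equality follows by averaging numerators and denominators. These equalities are the collinearity conditions for the following splits, some of which may be trivial.
\begin{enumerate}[nosep]
\item On row $\eta=9$, split $z_{k,\xi}$ into $A^0_k$ and $(\sigma^*,t^*)$.
\item At $(\sigma^*,t^*)$, split row $\eta=9$ into rows $6$ and $10$.
\item On row $6$, split into $A^-_k$ and $(\sigma,t)=(0,6^{1-k}/m_-)$. On row $10$, split into $A^+_k$ and $(0,6^{1-k}/m_+)$.
\item At $\sigma=0$, split into row $12$, which gives a point of $C_k$, and row $0$, which gives $z_{k-1,\xi\pm a_k}$.
\end{enumerate}
Steps 1 and 2 preserve the expectation of $P^0_{k,\xi}$. Step 3 preserves that of $P^\pm_{k,\xi\pm a_k}$. At $\sigma=0$ the pieces $P^+$ and $P^-$ with the same indices agree, and step 4 preserves the expectation of the latter. Each of these pieces equals the target value wherever its step stops. The claim follows from \eqref{eq:glue} and induction.

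Finally, split the prior into a point of $C_{n+1}$ and $z_{n,0}$. This makes $4n+1$ splits, the last by the binary agent. If Bob is ternary, he adds one message.
\end{proof}

By the two lemmas, for every $T$ with $4n+2\le T\le\infty$,
\[
\OPT_T=M+L_n(5n)-6\kappa_{n+1}+\frac{\E|\zeta_n|}{4\cdot24^n}.
\]
The first three terms are computable in polynomial time. This proves Theorem~\ref{thm:hard}.\qed

\section{Convergence of Optimal Conversations}

We now ask how many rounds are useful. In this section a conversation is \emph{optimal} if it is ex-post IR and has welfare $\OPT_\infty$.

\begin{theorem}\label{thm:dichotomy}
Let both agents have two types, and let $R$ be any finite set. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item There is an optimal conversation with at most $48|R|$ rounds.
\item No finite conversation is optimal, and $\OPT_\infty-\OPT_T=O(\rho^T)$ for some $\rho<1$.
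\end{enumerate}
A polynomial-time algorithm decides which holds, and in case (i) finds an optimal conversation with the fewest rounds.

In a regular game, the bound in (i) improves to $16|R|$. In case (ii), the gap is then $\Theta(\rho^T)$, where $\rho\in(0,1)$ is a root of a rational number and is computable in polynomial time.

For every $n\ge1$ there is a regular game with $6n+3$ actions whose shortest optimal conversation has $2n-1$ rounds.
\end{theorem}

We prove the theorem here for regular games. Appendix~\ref{app:irregular} removes regularity.

Fix a grid instance. Let $V=\lim_kW_k$, which is concave along rows and columns, and let $D=\{V>-\infty\}$. For $z\in D$, let $\tau(z)$ be the least $k$ with $W_k(z)=V(z)$, or $\infty$ if there is none. Call a split into $u,v\in D$ \emph{tight} if $V$ is affine on $[u,v]$. Concavity of $V$ and $W_{k-1}\le V$ give the following fact.
\begin{itemize}
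\item[$(*)$] If $\tau(z)\le k$, then every optimal split of $z$ into $u,v$ at step $k$ is tight. Moreover $\tau(u),\tau(v)\le k-1$, and $W_k=V$ on $[u,v]$.
\end{itemize}

\subsection{The number of rounds}

Let $N$ count the corners with $0<x<1$. A corner is an endpoint of $I(x)$, and a column included only for the prior contains no corner. Thus $N\le4|R|-4$ in a regular game, and $N\le12|R|-8$ in a truncation.

\begin{lemma}\label{lem:rounds}
If $\tau(z)<\infty$, then $\tau(z)\le4N+4$.
\end{lemma}

\begin{proof}
Let $K=\tau(z)$. We may assume $K\ge5$.

\smallskip\noindent\textbf{A critical path.}
At a point with $\tau=k\ge1$, case (b) of Lemma~\ref{lem:step} holds. If $k\ge3$, one endpoint has $\tau=k-1$. Otherwise both have $\tau\le k-2$, and so does the point itself, because $W_{k-2}$ is concave in direction $k$. Also, the corner $d$ supplied by the lemma at a $k$-peak has $\tau(d)=0$, by $(*)$.

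Starting from $z$, we thus obtain points $z_{K-1},\dots,z_2$ such that $z_k$ is a $k$-peak with $\tau(z_k)=k$. For $k\ge3$, the point $z_k$ has an optimal split at step $k$ into a corner $d_k$ and $z_{k-1}$. By $(*)$,
\begin{equation}\label{eq:path}
z_k\text{ is interior to }[d_k,z_{k-1}],\text{ and }W_j=V\text{ is affine on this segment for all }j\ge k .
\end{equation}

\smallskip\noindent\textbf{No ray is used twice.}
To each even $k$ with $4\le k\le K-1$, assign the vertical ray from $d_k$ through $z_{k-1}$. Its column satisfies $0<x<1$, by \eqref{eq:path} for $k-1$. So there are at most $2N$ possible rays.

Suppose that $l<k$ receive the same ray. We have $W_l=V$ on $[d_l,z_{l-1}]$ and $\tau(z_k)>l$. Hence $z_k$ lies strictly between $z_{l-1}$ and $z_{k-1}$. The function $V$ is affine between these two points and equals $W_{k-1}$ at both, so they form another optimal split of $z_k$ at step $k$. By Lemma~\ref{lem:slide}, one of them is a horizontal peak of $W_{k-1}$. This contradicts \eqref{eq:path} for $l-1$ or for $k-1$.

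Therefore $\lfloor(K-1)/2\rfloor-1\le2N$, which gives $K\le4N+4$.
\end{proof}

\paragraph{The algorithm.}
The set $D$ arises from $\{W_0>-\infty\}$ by repeatedly filling in grid segments. On $D$, the limit $V$ is the least function above $W_0$ that is concave along rows and columns. It is therefore the unique minimizer of the sum of its values under these linear constraints, as observed in \cite[Appendix D]{BC}. Comparing $V$ with $W_0,\dots,W_{4N+4}$ determines $\tau$ everywhere in polynomial time. If $\tau(z^0)<\infty$, the construction of Theorem~\ref{thm:structure} supplies a shortest optimal conversation.

\paragraph{A matching lower bound.}
Rescale the belief square to $[-1,2n+2]^2$, with prior $(2n+\frac12,\,2n-2)$. Apply Lemma~\ref{lem:targets} to the point targets $v_0,\dots,v_{2n-1}$, all of value $3$, where
\[
v_0=(0,0),\qquad v_{2j-1}=(2j+1,\,2j-2),\qquad v_{2j}=(2j,\,2j+1)\qquad(j\ge1).
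\]
The game has $6n+3$ actions, and a conversation has welfare $3$ exactly when it always ends on targets.

The prior splits into $v_{2n-1}$ and $(2n-2,2n-2)$. For $j\ge1$, the point $(2j,2j)$ splits into $v_{2j}$ and $(2j,2j-2)$, and the latter splits into $v_{2j-1}$ and $(2j-2,2j-2)$. Thus $2n-1$ rounds suffice.

Conversely, put $B_{2j}=[0,2j+1]^2$ and $B_{2j+1}=[0,2j+3]\times[0,2j+1]$. The points $v_l$ with $l>k$ have distinct rows and distinct columns. Among them, only $v_{k+1}$ shares a line in direction $k+1$ with $B_k$, and it lies in $B_{k+1}$. By induction, a $k$-round conversation that ends on targets starts in $B_k\cup\{v_l:l>k\}$. For $k=2n-2$ this set misses the prior.

\subsection{The exact rate}

Suppose $\tau(z^0)=\infty$. Let $U=\{z\in D:\tau(z)=\infty\}$, and let $e_k=V-W_k$ on $D$. The \emph{slack} of a split of $z$ is $V(z)$ minus the average of $V$ over the split. Choose $\delta>0$ below every positive slack of a two-point split in $D$. Choose $k_0$ such that, for all $k\ge k_0$,
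\[
e_k<\delta\ \text{ on }D,\qquad e_k=0\ \text{ on }D\setminus U,\qquad W_k>W_0\ \text{ on }U.
\]
For any split of $z$ in direction $k$, the gap $e_k(z)$ is at most the slack plus the average of $e_{k-1}$, with equality if the split is optimal. In particular, optimal two-point splits are tight for $k>k_0$.

Form a directed multigraph on $U\times\mathbb Z/2$. Draw an edge $(z,k)\to(z',k-1)$ of weight $\lambda\in(0,1)$ if a tight split of $z$ in direction $k$ gives mass $\lambda$ to $z'$ and the rest to a point of $D\setminus U$. Let $\pi_t(z,k)$ be the least product of weights along a walk of length $t$ from $(z,k)$, or $\infty$ if there is no such walk. For $z\in U$ and $k\ge k_0$,
\begin{equation}\label{eq:walk}
e_k(z)\le\delta\,\pi_{k-k_0}(z,k),\qquad\text{and}\qquad e_k(z)\ge\bigl(\min_Ue_{k_0}\bigr)\,\pi_{k-k_0}(z,k)\ \text{ if $z$ is a $k$-peak}.
\end{equation}
For the upper bound, follow the walk. For the lower bound, apply Lemma~\ref{lem:step} with $k>k_0$. Case (a) is excluded because $W_k(z)>W_0(z)$. In case (b) the corner lies outside $U$ for the same reason. So $e_k(z)=\lambda e_{k-1}(z')$ for a $(k-1)$-peak $z'$, which lies in $U$ because $e_k(z)>0$. Induction finishes the argument.

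Let $\rho(z,k)$ be the least geometric mean weight of a cycle reachable from $(z,k)$. A walk decomposes into a simple path and cycles, and the best cycle can be repeated, so $\pi_t(z,k)=\Theta(\rho(z,k)^t)$. If no cycle is reachable, put $\rho(z,k)=\infty$; then $\pi_t(z,k)=\infty$ for large $t$. For $z\in D\setminus U$ put $\rho(z,k)=0$. Define
\[
\rho=\min_{u,v}\ \max\{\rho(u,0),\rho(v,0)\},
\]
where the minimum is over tight horizontal splits of $z^0$, including $u=v=z^0$.

Let $T$ be large and odd. The split of $z^0$ from Lemma~\ref{lem:step} is tight, and its endpoints are $(T-1)$-peaks. The lower bound in \eqref{eq:walk} shows that $\rho$ is finite, hence below $1$, and that $e_T(z^0)=\Omega(\rho^T)$. The upper bound, applied to a minimizing split, gives $e_T(z^0)=O(\rho^T)$. This also forces $\rho>0$. Even $T$ follow by monotonicity.

Minimum cycle means can be computed by dynamic programming over walks of length at most $2|U|$, as in \cite{Karp}. Roots of rationals of this degree are compared by raising to a common power. This completes the proof of Theorem~\ref{thm:dichotomy} for regular games.\qed

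\paragraph{Beyond binary types.}
Neither the round bound nor the linear rate extends to all type spaces. The proof of the next theorem is in Appendix~\ref{app:failure}.

\begin{theorem}\label{thm:failure}
\begin{enumerate}[label=(\alph*),nosep]
\item Let either agent have three types and the other two. For every $T$ there is a regular game with at most $36$ actions that has an optimal conversation, but none with $T$ rounds.
\item There is a regular game with $|\Theta_A|=2$ and $|\Theta_B|=4$ in which $\OPT_\infty-\OPT_T=\Theta(1/T)$.
\end{enumerate}
\end{theorem}

\section{Conclusion and Future Directions}

With binary types, optimal conversations are sequences of stopping decisions. This yields a round bound of the right order and, in regular games, the exact convergence rate for every action set. One more type lets a conversation branch at every stage, and exact optimization becomes \#P-hard.

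Three questions remain. We have not determined the best constant in the $\Theta(|R|)$ bound. Our reduction needs exponentially fine precision, so it does not exclude an approximation scheme for fixed type spaces. Finally, the slow convergence example gives Bob four types, and we do not know whether fewer suffice.

\appendix

\section{Proofs for Section 2}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:grid}}

We show that every $W_k$ satisfies the interpolation inequality. Concavification in the other coordinate preserves it, since a split on row $y$ can be copied to both neighboring rows. When concavifying in $y$, the inequality lets us replace each posterior by its neighbors in $Y$ without loss. The result is the concave envelope of values on $Y$. On each gap of $Y$, it is therefore affine on the closed gap or $-\infty$ on the open gap, so the inequality persists.\qed

\subsection{Proof of Lemma~\ref{lem:program}}

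Alice's payoff does not depend on her type, so we specify it as an affine function of $p$. Fix $0<\beta<\min_{i\ne j}\|p_i-p_j\|_2^2$. Action $r_i$ gives her
\[
f_i(p)=2\langle p_i,p\rangle-\|p_i\|_2^2=\|p\|_2^2-\|p-p_i\|_2^2 .
\]
For each $b\in\Theta_B$, an action $r_{i,b}$ gives her $f_i(p)+\beta\,(p(b)-p_i(b))$. If $p\ne p_i$, some $r_{i,b}$ is strictly better than $r_i$. At $p_i$, her best responses are exactly $r_i$ and the $r_{i,b}$, with payoff $\|p_i\|_2^2$.

Identify a type $a$ of Alice with a vertex of $\Delta(\Theta_A)$. Set $u_B(a,b,r_i)=\ell_{i,b}(a)/p_i(b)$ for $b\in\supp p_i$, and $0$ otherwise. Under every $r_{i,b}$, give Bob a negative constant smaller than all these payoffs. Every type of Alice then chooses $r_i$ at $p_i$.

The right side of \eqref{eq:IR} is $0$, since $\ell_{0,b}(q^0)=0$. Hence \eqref{eq:IR} holds exactly at the beliefs $(p_i,q)$ with all $\ell_{i,b}(q)\ge0$, and the welfare there is as stated. These are finitely many disjoint closed sets on which $W_0$ is continuous, so the game is regular.\qed

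\subsection{Proof of Lemma~\ref{lem:targets}}

Take $\ell_{0,b}=0$, so that $W_0(p^0,\cdot)\le1$. For $i\ge1$ put $c=w_i-\|p_i\|_2^2\ge2$. We assign functions $\ell_1,\ell_2$ to two types in $\supp p_i$, and $0$ to a third if there is one. It suffices to arrange three properties:
\begin{itemize}[nosep]
\item the polytope $P=\{q\in\Delta(\Theta_A):\ell_1(q),\ell_2(q)\ge0\}$ contains $Q_i$;
\item $\ell_1+\ell_2=c$ on $Q_i$;
\item $\ell_1+\ell_2\le1$ at every vertex of $P$ outside $Q_i$.
\end{itemize}
Indeed, $W_0(p_i,\cdot)$ is then affine on $P$, equals $w_i$ on $Q_i$, and is at most $2$ at the other vertices. This gives (a)--(c).

Suppose $Q_i=[q_1,q_2]$ lies in an edge. Let $P$ be this segment if Alice is binary, and its convex hull with an interior point if she is ternary. Let $\lambda_1,\lambda_2$ be the barycentric coordinates of the simplex $P$ belonging to $q_1,q_2$. A third barycentric coordinate is nonnegative on all of $\Delta(\Theta_A)$, so $\lambda_1,\lambda_2\ge0$ cuts out $P$. Take $\ell_1=c\lambda_1$ and $\ell_2=c\lambda_2$. If $Q_i=\{q_1\}$, choose another point $q_2$ of the edge and take $\ell_2=\lambda_2$ instead.

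Suppose $Q_i$ is a chord. Let $\lambda$ be affine and vanish on it, scaled so that $|\lambda|>1$ at the vertices of the triangle. Take $\ell_1=\lambda$ and $\ell_2=c(1-\lambda)$. Every vertex of $P$ has $\lambda\in\{0,1\}$, as required.\qed

\section{Proof of Theorem~\ref{thm:dichotomy} for irregular games}\label{app:irregular}

Write $f(\epsilon)=\lim_kW^\epsilon_k(z^0)$. This is nonincreasing in $\epsilon$, with supremum $\OPT_\infty$ by \eqref{eq:trunc}.

\paragraph{Rounds.}
An optimal conversation is feasible for all sufficiently small truncations, and is optimal there. Lemma~\ref{lem:rounds} then gives an optimal conversation with at most $4(12|R|-8)+4<48|R|$ rounds.

\paragraph{Linear convergence.}
Let $g$ be the number of grid points and $\beta$ the least gap in $Y$. Neither depends on $\epsilon$. From step $2$ on, the sets $\{W^\epsilon_k>-\infty\}$ grow strictly until they stabilize. So they are stable from $k=g$ on.

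Take $T'>T>g$ with $T'\equiv T\pmod2$, and a stop-or-continue conversation on the grid attaining $W^\epsilon_{T'}(z^0)$. After round one, each message by Alice stops it with conditional probability at least $\beta$. Cut it after $T-g$ rounds, and finish each surviving branch by any feasible $g$-round conversation. If $H$ is the difference between the largest and smallest values of $u_A+u_B$, we get
\[
W^\epsilon_{T'}(z^0)-\OPT_T\le H(1-\beta)^{\lfloor(T-g-1)/2\rfloor}.
\]
Now take the supremum over $T'$ and $\epsilon$.

\paragraph{Deciding the regime.}
Consider the linear program for the limit of the truncation. Its variables and constraints are indexed independently of $\epsilon$. After clearing denominators, its coefficients are affine in $\epsilon$. Every minor of its data, including right-hand sides and objective, is thus a polynomial in $\epsilon$ of polynomially bounded degree and coefficient length. The same holds for the numerator of the derivative of each coordinate of each basic solution.

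By Cauchy's root bound, we can compute $\epsilon_0=2^{-\operatorname{poly}}$ such that each of these polynomials is identically zero or has no root in $(0,\epsilon_0]$. On this interval one basis is optimal throughout, the set of tight constraints is fixed, and $f$ is constant or strictly decreasing. Comparing $f(\epsilon_0)$ with $f(\epsilon_0/2)$ tells us which.

If $f$ is strictly decreasing, no truncation reaches $\OPT_\infty$, so case (ii) holds. Suppose $f$ is constant. The tight constraints determine $\tau$. Indeed, $\tau(z)=0$ means $V(z)=W^\epsilon_0(z)$. By $(*)$, $\tau(z)\le k$ holds exactly when $\tau(z)\le k-1$ or $z$ has a tight split in direction $k$ into points with $\tau\le k-1$. So $\tau(z^0)$ is the same for all $\epsilon\le\epsilon_0$, and it suffices to run the algorithm of Section~4.1 at $\epsilon_0$.\qed

\section{Proof of Theorem~\ref{thm:failure}}\label{app:failure}

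\subsection{Unboundedly many rounds with three types}

Use the triangle of Section~\ref{sec:hard} with $S=5$, and rows $y\in[0,6]$. Take five targets of value $3$:
\[
\begin{array}{c|ccccc}
\text{row}&1&2&3&4&5\\\hline
\text{set}&s=2&(4,0)&(1,0)&s=3&t=1
\end{array}
\]
Let the prior be $(2,4^{-n};5/2)$. As in Section~\ref{sec:hard}, Lemma~\ref{lem:targets} applies in either order of the agents. It uses at most eight targets, hence at most $36$ actions.

From $(2,t;y)$ with $1<y<3$ and $t\le1/4$, split into rows $1$ and $3$. On row $3$, split into $(1,0)$ and $(3,2t)$. At the latter, split into rows $4$ and $2$. On row $2$, split into $(4,0)$ and $(2,4t)$. Each step leaves one branch on a target. After $n$ repetitions $t=1$, and a split into rows $1$ and $5$ puts the last branch on targets too. So welfare $3$ is attained, and it is optimal.

Let $K_j$ be the set of beliefs from which $j$ splits can end on the five targets. These sets are compact, by induction and Carath\'eodory's theorem. If $T$ rounds sufficed for every $n$, then $(2,0;5/2)\in K_T$. Splits starting at $t=0$ stay there. The target points with $t=0$ are $(s,y)=(2,1),(4,2),(1,3),(3,4)$, and no two share a coordinate. So they are the only points of $K_T$ with $t=0$, a contradiction.\qed

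\subsection{Slow convergence with four types}

\paragraph{The game.}
The \emph{mass} of a vector in $\mathbb R^2\times\mathbb R^2$ is the sum of its coordinates. A vector of positive mass represents its multiple of mass one. Identify $\Delta(\Theta_B)$ with a simplex in the mass-one hyperplane whose interior contains all the points below. Bob's splits are then decompositions of vectors into sums. Rescale Alice's coordinate to $y\in[0,3]$.

Let $J(w_1,w_2)=(w_1+w_2,w_2)$. For $w\in\{(1,0),(0,1)\}$, take the terminal points
\[
\begin{array}{c|cccc}
\text{row}&0&1&2&3\\\hline
\text{vector}&(w,0)&(-w,2Jw)&(2w,-w)&(0,w)
\end{array}
\]
On row $1$ add the point $((1,1),0)$ and the prior $((2,1),0)$.

In Lemma~\ref{lem:program}, use the functions $y-y_i$, $y_i-y$, a nonnegative constant, and $0$, where $y_i$ is the row of $p_i$. Exactly these ten beliefs are then IR. Choose the constants so that $((0,1),0)$ has welfare $2$ and the other eight non-prior points have welfare $3$. The prior has welfare at most $1$. By Lemma~\ref{lem:grid}, only rows $0,1,2,3$ matter. Define the \emph{loss} of a vector at level $k$ as its mass times $3-W_k$. It is always nonnegative.

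\paragraph{Lower bound on the gap.}
On row $0$, feasible vectors have the form $(u,0)$ with $u\ge0$, and loss at least $u_2$. On row $3$ they have the form $(0,v)$. Let $\Gamma_k=\{u\ge0:u_1\le(k+2)u_2\}$. We claim that the vectors with finite loss at level $k$ have the form
\[
(u-w,\,2Jw)\ \text{ on row }1,\qquad (2w,\,u-w)\ \text{ on row }2,\qquad\text{with } u\in\Gamma_k,\ w\ge0 .
\]
This holds for $k=0$, and Bob's step preserves these convex cones. For Alice it suffices to consider splits into two rows. Rows $0$ and $3$ share no feasible vector. So a nontrivial split on row $1$ uses rows $0$ and $2$, and its vector is $(2u,0)$ with $u\in\Gamma_{k-1}$. A nontrivial split on row $2$ uses rows $1$ and $3$, and its vector is $(0,2Ju)$ with $u\in\Gamma_{k-1}$. Since $J\Gamma_{k-1}\subseteq\Gamma_k$, the claim follows.

At every level $k\le T$, the loss of $(u-w,2Jw)$ on row $1$ is at least $(u_1-u_2)/(2T+4)$. This holds at the terminal points. The bound is linear in the vector, so Bob's step preserves it. After a nontrivial split by Alice we have $w=0$, and row $0$ alone contributes loss $u_2/2\ge u_1/(2T+4)$. The prior has mass $3$, so
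\[
3-\OPT_T\ge\frac1{6(T+2)} .
\]

\paragraph{Upper bound on the gap.}
Start on row $1$ at $(u,0)$ with $u=(j+1,1)$. Alice splits into rows $0$ and $2$. On row $2$, Bob uses $(u,0)=(u,-u/2)+(0,u/2)$. At the second summand, Alice splits into rows $3$ and $1$. On row $1$, Bob uses
\[
(0,u/2)=(-w,2Jw)+(w,0),\qquad w=(j,1)/4 .
\]
Every branch except $(w,0)$ is a nonnegative combination of terminal points of its row. Bob resolves these branches within the same four rounds.

Repeat until $((1,1),0)$ is reached. The resulting loss $b_j$ from $((j,1),0)$ satisfies $b_1=0$ and $b_{j+1}=\frac12+\frac1{16}b_j$, so $b_j\le1$. For $j\ge2$, Bob can open with
\[
(2,1)=\frac{j-2}{j-1}\,(1,1)+\frac1{j-1}\,(j,1).
\]
This gives $3-\OPT_{4j-3}\le1/(3(j-1))$. Hence $\OPT_\infty=3$ and $\OPT_\infty-\OPT_T=\Theta(1/T)$.\qed

\end{document}
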